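\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rab}{\widetilde{Ra}}
\newcommand{\ev}{\mathbf{e}_2}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Exponential Mixing in Rayleigh-B\'enard Convection\\ with Minimal Random Heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

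\begin{document}
\maketitle

\begin{abstract}
We study two-dimensional Rayleigh-B\'enard convection between no-slip plates, driven by an additive white noise in the temperature. If three explicit temperature modes are forced, then for all Prandtl and Rayleigh numbers there is a unique invariant measure, it has full support, and it attracts exponentially. No two members of the standard eigenbasis have this effect. We also show that one Brownian motion is enough when its spatial profile is a generic continuous function. The proofs combine control by large temperature impulses, a pathwise analysis of the adjoint equations, and a coupling in a H\"older cost.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A layer of fluid heated from below begins to convect once the temperature difference across it is large enough. The deterministic Boussinesq equations then have several steady states, and hence several invariant measures. A random source of heat is expected to remove this ambiguity, so that long-time statistics no longer depend on the initial state. This paper asks how little randomness is needed.

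On $\DD=(\RR/L\mathbb Z)\times(0,1)$, with coordinates $(x,y)$, we consider
\begin{align}
\frac1{Pr}(du+u\cdot\nabla u\,dt)+\nabla p\,dt&=\Delta u\,dt+Ra\,T\ev\,dt+\sum_{j=1}^{N_1}\tilde\sigma_j\,d\tilde W^j,\qquad \nabla\cdot u=0,\label{eq:u0}\\
dT+u\cdot\nabla T\,dt&=\Delta T\,dt+\sum_{k=1}^{N_2}\sigma_k\,dW^k,\label{eq:T0}
\end{align}
with the physical boundary conditions
\begin{equation}\label{eq:bc}
u|_{y=0}=u|_{y=1}=0,\qquad T|_{y=0}=\rab,\qquad T|_{y=1}=0 .
\end{equation}
Here $Pr,Ra,\rab>0$, and $\tilde W^j,W^k$ are finitely many independent Brownian motions. The state is $U=(u,\theta)$, where $\theta=T-\rab(1-y)$, and it evolves in the $L^2$ phase space $H$ of Section \ref{sec:frame}. We set $\alpha=2\pi/L$.

F\"oldes, Glatt-Holtz, Richards and Whitehead \cite{FGRW} proved that \eqref{eq:u0}--\eqref{eq:bc} is uniquely ergodic in two regimes: when $N_1$ and $N_2$ are both large, and when $Pr$ and $N_2$ are both large. In each the required number of modes depends on the parameters. Butkovsky, Kulik and Scheutzow \cite{BKS} obtained exponential rates, with many forced modes and small Rayleigh numbers. With a fixed number of forced temperature modes, mixing was proved in \cite{FGRT} on the torus without an imposed temperature difference, by extending the theory of Hairer and Mattingly \cite{HM06,HM11}. For domains with walls, F\"oldes and Shirikyan \cite{FS} treat the infinite Prandtl system with a bounded, infinite-dimensional noise near the bottom. Liu, Xiang and Zhang \cite{LXZ} treat the Navier-Stokes equations with slip conditions and a localized noise having many modes. We know of no earlier uniqueness result for \eqref{eq:u0}--\eqref{eq:bc} with $N_1=0$ that covers all parameters, however large $N_2$ is.

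We say that the system has \emph{property (M)} if it has exactly one invariant probability measure $\mu$, the support of $\mu$ is all of $H$, and there are $C,\gamma>0$ such that
\begin{equation}\label{eq:mix}
\Big|\E f(U(t))-\int f\,d\mu\Big|\le C(1+\|U_0\|)e^{-\gamma t}\big(\|f\|_\infty+\operatorname{Lip}f\big)
\end{equation}
for all $U_0\in H$, all $t\ge0$ and all bounded Lipschitz $f:H\to\RR$. Let
\[
E_0=\operatorname{span}\{\sin\pi y,\ \cos\alpha x\sin\pi y,\ \sin\alpha x\sin\pi y\}.
\]

\begin{Thm}\label{thm:1}
Let $L,Pr,Ra,\rab>0$ and $N_1\ge0$ be arbitrary. Suppose that the $\tilde\sigma_j$ lie in the domain of the Stokes operator, that $\sigma_k\in H^2\cap H^1_0$, and that the span of the $\sigma_k$ contains $E_0$. Then \eqref{eq:u0}--\eqref{eq:bc} has property (M).
\end{Thm}

This contains both cases of \cite[Theorem 1.1]{FGRW}. It also gives the exact threshold for the forcing used there. By the \emph{standard basis} we mean the functions $\sin n\pi y$, $\cos m\alpha x\sin n\pi y$ and $\sin m\alpha x\sin n\pi y$, with $m,n\ge1$.

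\begin{Cor}\label{cor:1}
Let $N_1=0$, and let the $\sigma_k$ be nonzero multiples of members of the standard basis. For all values of the parameters the following hold.
\begin{enumerate}[(i)]
\item If the first $N_2$ members, ordered by eigenvalue, are forced, then (M) holds if and only if both $\cos\alpha x\sin\pi y$ and $\sin\alpha x\sin\pi y$ are among them. For $L>2/\sqrt3$ this means exactly $N_2\ge3$.
\item Property (M) fails for every choice with $N_2\le2$.
\end{enumerate}
\end{Cor}

The obstruction in Corollary \ref{cor:1} is symmetry. For general profiles the rank of the noise can be lowered to one.

\begin{Thm}\label{thm:2}
Fix $L>0$. Let $\mathcal X$ be either $L^2(\DD)$ or the space of continuous functions on $\overline\DD$ that vanish on the walls. There is a dense $G_\delta$ set $\mathcal R\subset\mathcal X$ such that, for $N_1=0$, $N_2=1$ and $\sigma_1\in\mathcal R$, the system \eqref{eq:u0}--\eqref{eq:bc} has property (M) for all $Pr,Ra,\rab>0$.
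\end{Thm}

Three difficulties separate our setting from that of \cite{FGRT}.

First, the conducting state may be unstable, so irreducibility is a control problem. We solve it by scaling and saturation, in the manner of \cite{AS,GHM}. Control through the temperature alone has been studied on the torus \cite{NR} and in a channel with slip walls \cite{R}.

Second, the acceleration produced by a temperature mode violates the no-slip condition, so iterated Lie brackets leave the domain of the Stokes operator. We use only one bracket at a time, in weak form, and show that the boundary layer does not contribute to quadratic variations. Using the roughness of Brownian paths against non-adapted coefficients is an idea from \cite{MP,HM11}. The mean shear, on which buoyancy does not act, needs a separate argument.

Third, the energy estimate gives only small moments of the Jacobian. We therefore use the H\"older cost of \cite{BKS} and the weak Harris argument of \cite{HMS}. The coupling is a finite-dimensional shift of the noise, built from the regularized inverse of \cite{HM06}. That dense range and compactness suffice for such a shift goes back to \cite{KNS}. For Gaussian noise see \cite{LLL} and the works discussed there.

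Theorem \ref{thm:2} rests on a different mechanism. Under fast periodic forcing, a small part of $\sigma_1$ with high spatial frequency produces a mean heat flux. For a generic profile, different forcing frequencies produce essentially arbitrary vertical fluxes.

Some questions remain open. Below the threshold of Corollary \ref{cor:1} we exhibit an invariant measure without full support, but we do not decide whether it is the only one. We do not know whether the profile in Theorem \ref{thm:2} can be smooth. The constants in \eqref{eq:mix} are not explicit.

Section \ref{sec:frame} fixes the setting and Section \ref{sec:est} contains the a priori estimates. Section \ref{sec:crit} reduces (M) to three conditions on the temperature. They are verified for Theorem \ref{thm:1} in Section \ref{sec:three}, where Corollary \ref{cor:1} is also proved, and for Theorem \ref{thm:2} in Section \ref{sec:one}. The appendix contains a regularity bootstrap.

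\section{Mathematical Framework}\label{sec:frame}

\subsection{Functional Setting}

Let $H_1$ be the space of divergence free fields in $L^2(\DD;\RR^2)$ with $u_2=0$ on the walls, and let $P$ be the orthogonal projection onto it. Put $H=H_1\times L^2$ and $V=(H_1\cap H^1_0)\times H^1_0$. Let $A=-P\Delta$ be the no-slip Stokes operator and $B(u,v)=P(u\cdot\nabla v)$. On scalars, $\Delta$ is the Dirichlet Laplacian. Buoyancy acts through
\begin{equation}\label{eq:K}
K\psi=P(\psi\ev)=\big(-\partial_x\partial_y\Delta^{-1}\psi,\ \partial_x^2\Delta^{-1}\psi\big).
\end{equation}
Set $\nu=Pr$, $b=Pr\,Ra$ and $r=\rab$, and absorb a factor $Pr$ into $\tilde\sigma_j$. The system becomes
\begin{equation}\label{eq:sys}
\begin{aligned}
du+(\nu Au+B(u,u))\,dt&=bK\theta\,dt+\textstyle\sum_j\tilde\sigma_j\,d\tilde W^j,\\
d\theta+u\cdot\nabla\theta\,dt&=(\Delta\theta+ru_2)\,dt+\textstyle\sum_k\sigma_k\,dW^k .
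\end{aligned}
\end{equation}
We denote its drift by $F(U)$ and its Markov semigroup by $P_t$. Throughout, $\tilde\sigma_j\in D(A)$ and $\sigma_k\in L^2$. From now on $T$ denotes a time.

Let $Z$ be the stochastic convolution of the noise with the semigroup of $(-\nu A,\Delta)$. It is a centered Gaussian element of $\ZZ_T=C([0,T];H)\cap L^2(0,T;V)$. A \emph{control} is a function $h\in L^2(0,T;\RR^{N_1+N_2})$ put in place of the white noises. The corresponding convolutions $z(h)$ form the Cameron--Martin space of $Z$.

For every $Z\in\ZZ_T$, the usual energy method \cite{KS} gives a unique solution. The difference $U-Z$ is bounded in $L^2(0,T;V)\cap H^1(0,T;V')$ in terms of $\|U_0\|$ and $\|Z\|_{\ZZ_T}$. By the implicit function theorem in this space, $U(T)$ is a smooth function of $(U_0,Z)\in H\times\ZZ_T$. For $T=1$ we call this function $\Phi$, and we put $J=D_U\Phi$. We record three standard consequences.
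\begin{enumerate}[(F1)]
\item For open $O$, the function $P_T(\cdot,O)$ is lower semicontinuous. It is positive at $U_0$ if some control steers $U_0$ into $O$ at time $T$.
\item $\Phi$ maps the product of a bounded set and a compact set to a relatively compact set, and $J$ is a compact operator. Indeed, by the Aubin--Lions lemma a subsequence of solutions converges in $H$ at some time in $(0,1)$, and hence at time $1$.
\item Controlled solutions depend continuously on $U_0$, on $(\nu,b,r)$, and on a heat source in $L^2(0,T;H^{-1})$.
\end{enumerate}

The adjoint of the linearization along $U$ is the backward system
\begin{equation}\label{eq:adj}
\begin{aligned}
-\partial_tv+\nu Av&=f_v:=P\big(u\cdot\nabla v+(\nabla v)^Tu+\theta\nabla\phi+r\phi\ev\big),\\
-\partial_t\phi-\Delta\phi&=f_\phi:=u\cdot\nabla\phi+bv_2,
\end{aligned}
\end{equation}
where $((\nabla v)^Tu)_i=u\cdot\partial_iv$. An \emph{adjoint solution} is a solution $(v,\phi)\in\ZZ_1$. It is called \emph{null} if $\lr{\phi(t),\sigma_k}=0$ for all $k$ and all $t\in[0,1]$. The terminal values of adjoint solutions may depend on the entire noise path.

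\subsection{Notation}

The $L^2$ norm and inner product are $\|\cdot\|$ and $\lr{\cdot,\cdot}$, and $\|\cdot\|_p$ is the $L^p$ norm. We write $\nabla^\perp=(-\partial_y,\partial_x)$, and $\TT$ for the linear span of the standard basis. A space such as $C^\gamma(H^s)$ or $L^p(H^s)$, written without an interval, is understood locally in time on $(0,1)$. We fix $\gamma_0=0.49$ and $\beta=0.55$.

\section{A Priori Estimates}\label{sec:est}

\subsection{Bounds for the Boussinesq System}

The Lyapunov function comes from a background profile, as in \cite{CD}.

\begin{Lem}\label{lem:lyap}
There are a smooth function $\tau(y)$, constants $a_0,K_0,\kappa,C_0>0$ and $q,s\in(0,1)$, and a measurable $\Lambda=\Lambda(U_0,Z)\ge1$ with the following properties. The function $\EE(U)=\nu b^{-2}\|u\|^2+\|\theta-\tau\|^2$ satisfies
\begin{equation}\label{eq:lyap}
P_t\EE\le e^{-a_0t}\EE+K_0 .
\end{equation}
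For all $U_0'$ we have $\|\Phi(U_0',Z)-\Phi(U_0,Z)\|\le\Lambda\|U_0'-U_0\|$, and
\begin{equation}\label{eq:Xi}
\Xi:=\Lambda^se^{\kappa\EE(\Phi(U_0,Z))}\quad\text{satisfies}\quad(\E\,\Xi^2)^{1/2}\le C_0e^{\kappa q\EE(U_0)} .
\end{equation}
Moreover, every nonempty closed set that is invariant under \eqref{eq:sys} carries an invariant measure $\mu$ with $\int\EE\,d\mu<\infty$.
\end{Lem}

\begin{proof}
Take $\tau(0)=0$, $\tau=-r(1-y)$ on $[\delta,1]$ and $|\tau'|\le2r/\delta$. Put $\vartheta=\theta-\tau$ and $\II=(\nu/b)^2\|\nabla u\|^2+\|\nabla\vartheta\|^2$. Since $\lr{\tau,u_2}=0$, It\^o's formula gives
\[
d\EE=\big(-2\II+2(\nu/b)\lr{\vartheta,u_2}+2\lr{(r-\tau')u_2,\vartheta}-2\lr{\tau',\partial_y\vartheta}+C\big)dt+dM,
\]
where $d\lr M\le C\EE\,dt$. By Poincar\'e's inequality the second term is at most $\pi^{-2}\II$, and the third is at most $Cr\delta\|\nabla u\|\|\nabla\vartheta\|$. For small $\delta$ we get
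\[
d\EE+\II\,dt\le C\,dt+dM,\qquad \II\ge a_0\EE .
\]
This yields \eqref{eq:lyap}. By the Krylov--Bogoliubov argument it also yields the last assertion.

With $w(t)=e^{-a_0(1-t)/2}$ and $q=w(0)$ we obtain
\[
\EE(U(1))+\frac14\int_0^1w\II\,dt\le q\EE(U_0)+C+\Big(\int_0^1w\,dM-\frac14\int_0^1w\II\,dt\Big).
\]
The martingale has quadratic variation at most $C\int w\II\,dt$. So for small $\kappa$, the exponential of $2\kappa$ times the bracket has mean at most $1$. Ladyzhenskaya's inequality and Gr\"onwall's lemma give the Lipschitz bound with $\Lambda=\exp\big(C_1\int_0^1(1+\II)\,dt\big)$. Now \eqref{eq:Xi} holds once $sC_1\le\kappa q/4$.
\end{proof}

\subsection{Regularity in Time}

Extend the $W^k$ to two-sided Brownian motions, and put
\[
u^\circ=u-\sum_j\tilde\sigma_j\tilde W^j,\qquad
\vartheta^W(t)=\sum_k\int_{-\infty}^te^{(t-t')\Delta}\sigma_k\,dW^k(t'),\qquad
w^W(t)=b\int_{-\infty}^te^{-\nu(t-t')A}K\vartheta^W\,dt'.
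\]
The next lemma is proved in the appendix.

\begin{Lem}\label{lem:reg}
Fix $U_0$. Almost surely, for every adjoint solution,
\[
u^\circ,v\in C^1(L^2)\cap C^{\gamma_0}(H^2)\cap C^\beta(H^{7/4}),\qquad\theta-\vartheta^W\in C^\beta(L^2),\qquad\phi\in C^1(H^1)\cap C^\beta(H^{11/4}).
\]
If $N_1=0$, then also $u-w^W\in C^{1+\beta}(L^2)$ and $\phi\in C^{1+\beta}(H^1)$.
\end{Lem}

\begin{Lem}\label{lem:rough}
Let $\mathbf W=(\tilde W,W)$. Almost surely the following holds for every open interval $I\subset(0,1)$ and every polynomial $p(t,\cdot)$ with coefficients in $C^\beta(I)$. If $p(t,\mathbf W(t))=0$ on $I$, then $(\nabla p)(t,\mathbf W(t))=0$ on $I$.
\end{Lem}

\begin{proof}
Almost surely $\mathbf W$ is $\gamma_0$-H\"older, and its dyadic covariations converge to $\delta_{ij}t$. Over a dyadic step of length $2^{-n}$, the increment of $p(t,\mathbf W(t))$ equals $\nabla p\cdot\delta\mathbf W+O(2^{-n\beta})$, since $2\gamma_0>\beta$. Multiply by $\delta\mathbf W^i$ and sum over a compact subinterval. As $\beta+\gamma_0>1$, the limit is $\int\partial_ip(t,\mathbf W(t))\,dt$, which must therefore vanish.
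\end{proof}

We write $f\simeq g$ if $f-g$ is a polynomial in $\tilde W(t)$ with $C^\beta$ coefficients. Thus if $c_k\in C^\beta$ and $\sum_kc_kW^k\simeq0$, then all $c_k$ vanish.

The projection $P$ is bounded on $H^1$. Green's formula and the trace theorem therefore give
\[
|\lr{Aw,\zeta}|\le C\|w\|_{H^{7/4}}\|\zeta\|_{H^1},\qquad w\in D(A),
\]
\emph{with no boundary condition on $\zeta$}. Together with Lemma \ref{lem:reg}, this shows that for vector fields $\zeta\in C^\beta(H^1)$ and scalars $\zeta_0\in C^\beta(L^2)$,
\begin{equation}\label{eq:calc}
\lr{\partial_tu^\circ,\zeta}\simeq b\lr{K\vartheta^W,\zeta},\qquad
\lr{\partial_tv,\zeta}\simeq-\lr{\vartheta^W\nabla\phi,P\zeta},\qquad
\lr{\partial_t\phi,\zeta_0}\simeq0 .
\end{equation}

\section{A Criterion for Mixing}\label{sec:crit}

Write $U\reach_tU'$ if, for every $\varepsilon>0$, some control steers $U$ to within $\varepsilon$ of $U'$ at a time within $\varepsilon$ of $t$. This relation is closed under limits in $(t,U')$. By (F3) it is transitive, with the times adding. Hence
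\[
\GG=\{X\in H:\ U\reach_0U+\lambda X\ \text{ for all }U\in H,\ \lambda\in\RR\}
\]
is a closed subspace of $H$.

\begin{Prop}\label{prop:crit}
Property (M) holds under the following three conditions.
\begin{enumerate}[(T1)]
\item $\{0\}\times L^2\subset\GG$.
\item For each $U_0$, almost surely, every null adjoint solution has $\phi\equiv0$.
\item There is no horizontal strip on which all the functions $(K\sigma_k)_2$ vanish.
\end{enumerate}
\end{Prop}

The proof occupies this section.

\subsection{Controllability}

\begin{Lem}\label{lem:scale}
Let $U=(u,\theta)\in H$ and $\psi\in\TT$.
\begin{enumerate}[(a)]
\item With no noise and the constant heat source $\lambda\psi$, the solution from $U$ at time $1/\lambda$ tends to $U+(0,\psi)$ as $\lambda\to\infty$.
\item If $(0,\psi)\in\GG$, then
\[
U\reach_0Y_\psi U:=\big(u+bK\psi,\ \theta+\Delta\psi-u\cdot\nabla\psi-\tfrac b2K\psi\cdot\nabla\psi\big).
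\]
\item If $(w,0)\in\GG\cap V$ is smooth, then $U\reach_0U-(B(w,w),0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U(t)$ solve $U'=F(U)+f$, and let $\tilde U(t)\in V$ be smooth in space and time. The energy identity for the difference gives
\begin{equation}\label{eq:stab}
\|U(t)-\tilde U(t)\|\le\Big(\|U(0)-\tilde U(0)\|+\int_0^t\|\tilde U'-F(\tilde U)-f\|\Big)\exp\Big(C\int_0^t(1+\|\nabla\tilde U\|_\infty)\Big).
\end{equation}
In the three cases let $\Gamma=(\Gamma_u,\Gamma_\theta):[0,1]\to H$ start at $U$ and solve, respectively,
\[
\Gamma'=(0,\psi),\qquad\Gamma'=(bK\psi,\ \Delta\psi-\Gamma_u\cdot\nabla\psi),\qquad\Gamma'=-(B(w,w),0).
\]
Then $\Gamma(1)$ is the asserted target. The second vector field is the coefficient of $\lambda$ in $F(\Gamma+\lambda(0,\psi))$, which is affine in $\lambda$. The third is the coefficient of $\lambda^2$ in $F(\Gamma+\lambda(w,0))$. All three are Lipschitz on $H$.

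Choose a smooth $V$-valued path $\Gamma_\varepsilon$ within $\varepsilon$ of $\Gamma$ in $C^1([0,1];H)$. Apply \eqref{eq:stab} with, respectively,
\[
\tilde U=\Gamma_\varepsilon(\lambda t),\qquad\tilde U=\lambda(0,\psi)+\Gamma_\varepsilon(\lambda t),\qquad\tilde U=\lambda(w,0)+\Gamma_\varepsilon(\lambda^2t),
\]
until the argument of $\Gamma_\varepsilon$ reaches $1$. In (b) and (c) we take $f=0$, and use the hypothesis to add the large term at the start and remove it at the end. In each case the first factor in \eqref{eq:stab} is at most $C\varepsilon+C_\varepsilon/\lambda$, and the exponent is at most $C+C_\varepsilon/\lambda$. Let $\lambda\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{Lem}\label{lem:control}
Assume (T1).
\begin{enumerate}[(i)]
\item Given $R,\varepsilon>0$, there is $T_0$ such that every $U$ with $\|U\|\le R$ can be steered into $\{\|U'\|<\varepsilon\}$ at any prescribed time $T\ge T_0$.
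\item $0\reach_1U'$ for every $U'\in H$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Without forcing, $\frac d{dt}\|u\|\le-\nu\pi^2\|u\|+b\|\theta\|$ and $\frac d{dt}\|\theta\|\le r\|u\|$. So if $\theta(0)=0$, then
\[
\|u(t)\|\le(e^{-\nu\pi^2t}+Ct^2)\|u(0)\|,\qquad t\le1 .
\]
Fix $t_*\le1$ for which this factor is some $q_*<1$. Resetting $\theta$ to zero at intervals of length $t_*$ shows that $U\reach_{nt_*}(u_n,0)$, with $\|u_n\|\le q_*^nR$. Choose $n$ with $nt_*\in[T-2,T-1]$, steer close to $(u_n,0)$, and then switch the control off. The norm grows by a bounded factor in the remaining time.

(ii) By Lemma \ref{lem:scale}(b) and (T1), $(K\psi,0)\in\GG$ for all $\psi\in\TT$. A field in $H_1$ is orthogonal to all $K\psi$ exactly when $u_2=0$, that is, when it is a shear $(a(y),0)$. So $\GG$ contains all velocities with zero horizontal mean.

Apply Lemma \ref{lem:scale}(c) to $w=\nabla^\perp\big(a(y)\cos(\alpha x+\ell(y))\big)$, with $a\in C_c^\infty(0,1)$ and $\ell$ smooth. The horizontal mean of $-B(w,w)$ is $(\frac\alpha2(a^2\ell')',0)$, and $a^2\ell'$ can be any element of $C_c^\infty(0,1)$. Hence $\GG$ contains all states with $\int u_1=0$.

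Finally, the shear $\lambda(\sin\pi y-3\sin3\pi y)$ has zero integral. With $\theta=0$ it evolves by the heat equation, and at time $1$ its integral is a nonzero multiple of $\lambda$. So $\int u_1$ can be given any value.
\end{proof}

\subsection{Density of the Range of the Malliavin Derivative}

\begin{Lem}\label{lem:dense}
Assume (T2) and (T3). For each $U_0$, almost surely, the map $h\mapsto D_Z\Phi(U_0,Z)z(h)$ has dense range in $H$.
\end{Lem}

\begin{proof}
A vector orthogonal to the range is the terminal value of a null adjoint solution. By (T2), $\phi\equiv0$. The second equation of \eqref{eq:adj} gives $v_2=0$, so $v=(a(t,y),0)$. We use primes for $\partial_y$. The first equation says that
\[
(\partial_ta+\nu a''+u_2a',\ u_1a')
\]
is a gradient. Taking the curl, we see that $2a'\partial_yu_2+a''u_2$ does not depend on $x$. It has zero horizontal mean, because $u_2$ does, so it vanishes. Multiplying by $u_2$ gives $\partial_y(u_2^2a')=0$. Since $u_2=0$ on the walls, $u_2^2a'=0$.

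The function $a'$ is continuous for $t\in(0,1)$. If it is not identically zero, then $u_2$ vanishes on a horizontal strip during a time interval. Let $\zeta$ be a test function supported in that strip. On that interval $\lr{u,\zeta\ev}=0$, and Lemma \ref{lem:rough} gives $\lr{\tilde\sigma_j,\zeta\ev}=0$. Hence $\lr{u^\circ,\zeta\ev}=0$. Differentiating and using \eqref{eq:calc},
\[
0\simeq\lr{\vartheta^W,(K\zeta)_2}\simeq\sum_kW^k\lr{\sigma_k,(K\zeta)_2}=\sum_kW^k\lr{(K\sigma_k)_2,\zeta}.
\]
The middle step uses $(K\zeta)_2\in H^2\cap H^1_0$, which follows from \eqref{eq:K}. By Lemma \ref{lem:rough}, all $(K\sigma_k)_2$ vanish on the strip, contrary to (T3). So $a'=0$, and the no-slip condition gives $v=0$. By continuity the terminal value is zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}

For $\delta\in(0,1]$ put
\[
\varrho(U,U')=\|U-U'\|^se^{\kappa\EE(U)},\qquad d(U,U')=\min\{1,\ \varrho(U,U')/\delta,\ \varrho(U',U)/\delta\}.
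\]
Let $\WW_d$ be the optimal transport cost for $d$, and write $\WW_d^t(U,U')=\WW_d(P_t(U,\cdot),P_t(U',\cdot))$. By the Markov property and measurable selection of couplings, $\WW_d^{t+t'}(U,U')$ is at most the mean of $\WW_d^{t'}$ under any coupling at time $t$. Using the same noise for both solutions, Lemma \ref{lem:lyap} gives
\begin{equation}\label{eq:sync}
\E\,\varrho\big(\Phi(U,Z),\Phi(U',Z)\big)\le C_0e^{-\kappa(1-q)\EE(U)}\varrho(U,U').
\end{equation}

\medskip\noindent\emph{Step 1: a local coupling.} We claim that for every compact $\mathcal K\subset H$ and every $\varepsilon>0$ there is $\delta_0>0$, independent of $\delta$, such that
\begin{equation}\label{eq:local}
\WW_d^1(U,U')\le\varepsilon\|U-U'\|^s/\delta\qquad\text{for }U\in\mathcal K,\ \|U-U'\|\le\delta_0 .
\end{equation}
Let $(h_i)$ be an orthonormal basis of controls on $[0,1]$, and $z_i=z(h_i)$. Define $\mathcal A_n:\RR^n\to H$ and the related quantities by
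\[
\mathcal A_nc=D_Z\Phi(U,Z)\sum_{i\le n}c_iz_i,\qquad R_n=(1+n\mathcal A_n\mathcal A_n^*)^{-1},\qquad q_n=\|R_n^{1/2}J\|\le\Lambda .
\]
The operators $R_n$ decrease with $n$, and hence so does $q_n$. If $X=\mathcal A_mc$, then $\lr{R_nX,X}\le|c|^2/n$ for $n\ge m$. By Lemma \ref{lem:dense}, $R_n^{1/2}\to0$ strongly, almost surely. Since $J$ is compact, $q_n\to0$.

The functions $U\mapsto\E[q_n^se^{\kappa\EE(\Phi(U,Z))}]$ are continuous, by the uniform integrability in \eqref{eq:Xi}, and they decrease to $0$. By Dini's theorem we can fix $n$ so that this function is at most $\varepsilon/3$ on $\mathcal K$.

Write $Z=Z^\perp+\sum_{i\le n}g_iz_i$, where $g$ is a standard Gaussian vector independent of $Z^\perp$. Let $\chi=1_{\mathcal C}(Z^\perp)\chi_0(g)$, with $\mathcal C\subset\ZZ_1$ compact and $\chi_0\in C_c^\infty(\RR^n;[0,1])$. By \eqref{eq:Xi} we can choose these so that $\E[\Xi1_{\chi<1}]\le\varepsilon/3$ on $\mathcal K$. With $X=U'-U$, define
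\[
c=-\chi\,n\mathcal A_n^*R_nJX,\qquad Z'=Z+\sum_{i\le n}c_iz_i .
\]
Then $JX+\mathcal A_nc=(1-\chi)JX+\chi R_nJX$. On $\{\chi>0\}$ the pair $(U,Z)$ stays in a compact set, and we apply Taylor's formula. On $\{\chi=0\}$ we have $Z'=Z$, and we apply Lemma \ref{lem:lyap}. For small $\|X\|$ this gives
\[
\|\Phi(U',Z')-\Phi(U,Z)\|\le\big(q_n+\Lambda1_{\chi<1}+C\|X\|\big)\|X\| .
\]

For fixed $Z^\perp$, the map $g\mapsto c$ is supported in a fixed compact set and has $C^1$ norm at most $C\|X\|$. So $g\mapsto g+c$ is a diffeomorphism of $\RR^n$. By the change of variables formula, the laws of $Z'$ and $Z$ are within $C\|X\|$ in total variation. Coupling $Z'$ maximally with a copy of $Z$ yields
\[
\WW_d^1(U,U')\le(2\varepsilon/3+C\|X\|^s)\|X\|^s/\delta+C\|X\| .
\]
As $s<1$ and $\delta\le1$, this proves \eqref{eq:local}.

\medskip\noindent\emph{Step 2: contraction.} We choose $\delta$ so that
\begin{equation}\label{eq:contr}
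\WW_d^2(U,U')\le\tfrac12d(U,U')\qquad\text{whenever }d(U,U')<1 .
\end{equation}
By symmetry we may assume $d(U,U')=\varrho(U,U')/\delta$. Fix $R$ with $C_0^2e^{-\kappa(1-q)R}\le\frac12$. If $\EE(U)\ge R$, apply \eqref{eq:sync} twice.

Suppose $\EE(U)\le R$. By (F2) and \eqref{eq:Xi} there are a compact set $\mathcal K$ and a number $M$, independent of $U$, such that the event $G=\{\Phi(U,Z)\in\mathcal K,\ \Lambda\le M\}$ satisfies $\E[\Xi1_{G^c}]\le1/(4C_0)$. Take $\delta_0$ from Step 1 with $\varepsilon=1/(4C_0)$, and choose $\delta$ with $M\delta^{1/s}\le\delta_0$. Use the same noise on $[0,1]$. On $[1,2]$ use \eqref{eq:local} if $G$ occurs and \eqref{eq:sync} otherwise. Then
\[
\WW_d^2(U,U')\le\delta^{-1}\|U-U'\|^s\big(\varepsilon\,\E\,\Xi+C_0\,\E[\Xi1_{G^c}]\big)\le\tfrac12d(U,U').
\]
Since $d\le1$, we have $\WW_d^2\le d$ everywhere. So \eqref{eq:contr} remains true with $2$ replaced by any positive even integer.

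\medskip\noindent\emph{Step 3: the weak Harris argument.} Let $O$ be an open ball about $0$ with $d\le\frac12$ on $O\times O$. By (F2), solutions starting in $\{\EE\le4K_0\}$ lie in a fixed compact set at time $1$ with probability at least $\frac12$. By Lemma \ref{lem:control}(i) and (F1), there are an even integer $T$ with $e^{-a_0T}\le\frac18$ and a number $p>0$ such that $P_T(U,O)\ge p$ whenever $\EE(U)\le4K_0$. The independent coupling gives $\WW_d^T\le1-p^2/2$ for pairs of such points.

Put $S=\EE(U)+\EE(U')$ and $\tilde d=(d(1+\eta S))^{1/2}$. By Cauchy--Schwarz and \eqref{eq:lyap},
\[
(\WW^T_{\tilde d})^2\le\WW_d^T\cdot\big(1+\eta(S/8+2K_0)\big).
\]
Consider the three cases $d<1$; $d=1$ with $S\ge4K_0$; and $d=1$ with $S\le4K_0$. The ratio of the right side to $\tilde d^2$ is at most, respectively,
\[
\tfrac12(1+2\eta K_0),\qquad\frac{1+\frac52\eta K_0}{1+4\eta K_0},\qquad(1-p^2/2)(1+\tfrac52\eta K_0).
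\]
All three are less than $1$ for small $\eta>0$. So $P_T$ strictly contracts $\WW_{\tilde d}$.

Let $\mu$ be an invariant measure from Lemma \ref{lem:lyap}. Iterate the contraction starting from $P_t(U_0,\cdot)$, $0\le t<T$, and from $\mu$. Since $\tilde d\ge\min\{1,\|U-U'\|\}$, we obtain \eqref{eq:mix}, and with it uniqueness. By Lemma \ref{lem:control}(i) and (F1), $0\in\operatorname{supp}\mu$. By Lemma \ref{lem:control}(ii), (F1) and invariance, $\mu$ then charges every nonempty open set. \qed

\section{Forcing by Three Modes}\label{sec:three}

\subsection{Generation of Modes}

Define
\[
Q(\psi,\psi')=K\psi\cdot\nabla\psi'-K\psi'\cdot\nabla\psi .
\]
Let $e_{m,n}=e^{i\alpha mx}\sin n\pi y$ and $\lambda_{m,n}=\alpha^2m^2+\pi^2n^2$, so that $e_{m,0}=0$ and $e_{m,-n}=-e_{m,n}$. By \eqref{eq:K},
\[
Ke_{m,n}\cdot\nabla e_{p,q}=\frac{\alpha^2\pi m}{2\lambda_{m,n}}\big[(mq-np)e_{m+p,n+q}+(mq+np)e_{m+p,n-q}\big].
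\]
The expression in brackets changes sign when the two modes are exchanged. Hence
\begin{equation}\label{eq:Q}
Q(e_{m,n},e_{p,q})=\frac{\alpha^2\pi}2\Big(\frac m{\lambda_{m,n}}+\frac p{\lambda_{p,q}}\Big)\big[(mq-np)e_{m+p,n+q}+(mq+np)e_{m+p,n-q}\big].
\end{equation}

\begin{Lem}\label{lem:sat}
Let $\mathcal S\subset\TT$ be a subspace with $E_0\subset\mathcal S$ and $Q(\mathcal S,E_0)\subset\mathcal S$. Then its complexification contains all $e_{m,n}$ with $m\ne0$, and all
\[
f_n=(n+1)e_{0,n+1}-(n-1)e_{0,n-1},\qquad n\ge2 .
\]
\end{Lem}

\begin{proof}
We work in the complexification, which is closed under conjugation. For $m\ne0$, the map $Q(\cdot,e_{0,1})$ acts on the $m$th horizontal mode as a nonzero multiple of
\[
\mathsf T:\ e_{m,n}\mapsto(e_{m,n+1}+e_{m,n-1})/\lambda_{m,n}.
\]
So $e_{m,1}\in\mathcal S$ implies $e_{m,n}\in\mathcal S$ for all $n$. This applies to $m=1$.

Assume the conclusion for some $m\ge1$. Then $Q(\cdot,e_{1,1})$ puts
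\[
g_n=(m-n)e_{m+1,n+1}+(m+n)e_{m+1,n-1}
\]
in $\mathcal S$ for all $n\ge1$. We claim that $e_{m+1,2}\in\mathcal S$. If $m\ge2$, it is a multiple of $g_1$. If $m=1$, then $g_3$ gives $e_{2,4}\equiv2e_{2,2}$ modulo $\mathcal S$, and so
\[
\mathsf Tg_2=\mathsf T(3e_{2,1}-e_{2,3})\equiv3(\lambda_{2,1}^{-1}-\lambda_{2,3}^{-1})e_{2,2}.
\]
This proves the claim. Applying $\mathsf T$ gives $e_{m+1,1}+e_{m+1,3}\in\mathcal S$. Subtracting $m-2$ times this from $g_2$ leaves $4e_{m+1,1}$, which completes the induction.

Finally, for $n\ge2$, \eqref{eq:Q} shows that $Q(e_{1,n},e_{-1,1})$ is a nonzero multiple of $f_n$.
\end{proof}

The mode $\sin2\pi y$ is not generated in this way. We deal with it separately in (T1) and in (T2).

\subsection{Proof of Theorem \ref{thm:1}}

Condition (T3) holds because $(Ke_{1,1})_2$ is a nonzero multiple of $e_{1,1}$.

\medskip\noindent\emph{Verification of (T1).} Let $\mathcal S=\{\psi\in\TT:(0,\psi)\in\GG\}$. It contains $E_0$ by Lemma \ref{lem:scale}(a). For $\psi,\psi'\in\mathcal S$, composing the maps of Lemma \ref{lem:scale}(b) gives
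\[
Y_{-\psi'}Y_{-\psi}Y_{\psi'}Y_\psi U=U-(0,bQ(\psi,\psi')).
\]
Since $\psi$ may be replaced by any multiple, $Q(\psi,\psi')\in\mathcal S$. Thus Lemma \ref{lem:sat} applies. As $\GG$ is closed, it contains every temperature with zero horizontal mean.

For $\psi$ a multiple of $f_3=4e_{0,4}-2e_{0,2}$ we have $K\psi=0$, and
\[
Y_\psi U=U+(0,\Delta\psi-u_2\partial_y\psi).
\]
The function $u_2\partial_y\psi$ has zero horizontal mean, so it can be removed. Therefore $\Delta f_3\in\mathcal S$, and $\Delta f_3+16\pi^2f_3=-24\pi^2e_{0,2}\in\mathcal S$. Starting from $e_{0,1}$ and $e_{0,2}$, the $f_n$ give all $e_{0,n}$. Hence $\mathcal S=\TT$, and (T1) follows.

\medskip\noindent\emph{Verification of (T2).} Let $(v,\phi)$ be null, and now let $\mathcal S=\{\psi\in\TT:\lr{\phi,\psi}\equiv0\}$. It contains $E_0$. For $\psi\in\mathcal S$, differentiation in time gives
\begin{equation}\label{eq:first}
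b\lr{v,K\psi}+\lr{\phi,\Delta\psi-u\cdot\nabla\psi}=0 .
\end{equation}
Insert $u=u^\circ+\sum_j\tilde\sigma_j\tilde W^j$. By Lemma \ref{lem:rough}, $\lr{\phi,\tilde\sigma_j\cdot\nabla\psi}=0$. So \eqref{eq:first} holds with $u^\circ$ in place of $u$, and can be differentiated again.

Since $\sigma_k\in H^2\cap H^1_0$, we have $\vartheta^W-\sum_k\sigma_kW^k\in C^1(L^2)$. Thus \eqref{eq:calc} gives
\begin{align*}
0&=b\lr{\partial_tv,K\psi}-\lr{\partial_tu^\circ,\phi\nabla\psi}+\lr{\partial_t\phi,\Delta\psi-u^\circ\cdot\nabla\psi}\\
&\simeq-b\sum_kW^k\big(\lr{\sigma_k,K\psi\cdot\nabla\phi}+\lr{\phi,K\sigma_k\cdot\nabla\psi}\big)=b\sum_kW^k\lr{\phi,Q(\psi,\sigma_k)} .
\end{align*}
By Lemma \ref{lem:rough} each coefficient vanishes, so $Q(\mathcal S,E_0)\subset\mathcal S$.

Lemma \ref{lem:sat} now shows that $\phi(t)$ depends only on $y$, and that $n\lr{\phi(t),e_{0,n}}$ depends only on the parity of $n$. This sequence is square summable because $\phi(t)\in H^1_0$. It is therefore zero, and $\phi\equiv0$. Proposition \ref{prop:crit} completes the proof. \qed

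\subsection{Proof of Corollary \ref{cor:1}}

The drift $F$ commutes with horizontal translations and with the isometries
\[
U\mapsto(-u_1,u_2,\theta)(-x,y),\qquad U\mapsto(u_1,-u_2,-\theta)(x,1-y).
\]
Suppose that a nontrivial element of the group they generate fixes every $(0,\sigma_k)$. Its fixed points form a proper closed subspace that is invariant under \eqref{eq:sys}. By Lemma \ref{lem:lyap} this subspace carries an invariant measure, so (M) fails.

(i) The first eigenfunction is $\sin\pi y$, so sufficiency is Theorem \ref{thm:1}. The two displayed modes precede all other modes that depend on $x$. If one of them is not forced, then one of the reflections $x\mapsto-x$ and $x\mapsto L/2-x$ fixes every $\sigma_k$. They are the second and third eigenfunctions when $\alpha^2+\pi^2<4\pi^2$, that is, when $L>2/\sqrt3$.

(ii) Let $m_0$ be the greatest common divisor of the forced horizontal indices, with $m_0=1$ if they all vanish. The two isometries above and the translation by $L/(2m_0)$ generate a group with at least eight elements. Each element multiplies each $\sigma_k$ by $\pm1$. There are at most four patterns of signs, so some nontrivial element fixes every $\sigma_k$. \qed

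\section{Forcing by One Brownian Motion}\label{sec:one}

In this section $N_1=0$, $N_2=1$ and $\sigma=\sigma_1$. The letter $k$ denotes a wavenumber in $\alpha\mathbb N$.

\subsection{The Mean Heat Flux}

For real $\xi$ put
\[
\vartheta_\xi=(i\xi-\Delta)^{-1}\sigma,\qquad w_\xi=b(i\xi+\nu A)^{-1}K\vartheta_\xi,\qquad\FF_\sigma(\xi)=\re\big(w_\xi\overline{\vartheta_\xi}\big)\in L^1(\DD;\RR^2).
\]
Thus $\frac12\FF_\sigma(\xi)$ is the mean heat flux of the linear response to the control $\cos\xi t$. It is even in $\xi$. Let $\mathcal Y$ be the Hilbert space dual to $H^{7/4}(\DD;\RR^2)$. The space $L^1$ embeds compactly in $\mathcal Y$.

\begin{Lem}\label{lem:flux}
Let $f,g\in L^2$ and $\sigma=f+g\cos kx$. As $k\to\infty$,
\[
k^6\FF_\sigma(k^2\rho)\to c(\rho)g^2\ev\quad\text{in }\mathcal Y,\qquad c(\rho)=\frac{b\nu}{2(1+\rho^2)(\nu^2+\rho^2)} .
\]
The convergence is uniform for $\rho\in[1,2]$ and for $(\nu,b)$ in compact subsets of $(0,\infty)^2$.
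\end{Lem}

\begin{proof}
Let $\xi=k^2\rho$. We claim that, with errors in $L^2$,
\begin{equation}\label{eq:res}
k^2\vartheta_\xi=\frac f{i\rho}+\frac{g\cos kx}{1+i\rho}+o(1),\qquad
k^4w_\xi=-\frac{bKf}{\rho^2}+\frac{bg\cos kx}{(1+i\rho)(\nu+i\rho)}\,\ev+o(1).
\end{equation}
Both resolvents have norm at most $1/\xi$, and $i\xi$ times each converges strongly to the identity. This accounts for the terms with $f$, and lets us assume $g\in C_c^\infty(\DD)$. Then
\[
(i\xi-\Delta)(g\cos kx)=k^2(1+i\rho)g\cos kx+O(k).
\]
The field $\tilde w=\nabla^\perp(k^{-1}g\sin kx)$ lies in $D(A)$. It differs by $O(1/k)$ from $g\cos kx\,\ev$, and hence from $K(g\cos kx)$. Also $(i\xi+\nu A)\tilde w=k^2(\nu+i\rho)\tilde w+O(k)$. This proves \eqref{eq:res}.

In the product $k^6w_\xi\overline{\vartheta_\xi}$, the term quadratic in $f$ is purely imaginary, and the mixed terms tend weakly to zero in $L^1$. The remaining term has real part $2c(\rho)g^2\cos^2kx\,\ev$, which tends weakly to $c(\rho)g^2\ev$.
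\end{proof}

For $g\in\TT$ and $\chi\in C_c^\infty(0,T)$, let $S^{g,\chi}_TU_0$ be the solution at time $T$ with no noise and with the heat source $-\chi(t)^2\partial_y(g^2)$.

\begin{Lem}\label{lem:hom}
Let $f,g\in\TT$, $\varepsilon>0$ and $\sigma=f+\varepsilon g\cos kx$. Consider the control
\[
h=\lambda k^3\chi(t)\cos k^2t,\qquad\lambda^2=2/(\varepsilon^2c(1)).
\]
As $k\to\infty$, the controlled solution at time $T$ converges in $H$ to $S_T^{g,\chi}U_0$. The convergence is uniform for $U_0$ bounded in $V$ and $(\nu,b,r)$ in compact subsets of $(0,\infty)^3$.
\end{Lem}

\begin{proof}
It suffices to consider sequences along which the parameters converge and the initial data, bounded in $V$, converge in $H$. Let $(u^*,\theta^*)$ be the solution with the limiting data and the source $-\chi^2\partial_y(g^2)$.

\medskip\noindent\emph{A change of unknowns.} With $\omega=k^2$, let $\vartheta$, $w$ and $\Theta$ be the real parts of $\lambda k^3e^{i\omega t}$ times $\vartheta_\omega$, $w_\omega$ and $(i\omega-\Delta)^{-1}\vartheta_\omega$. Then $(\partial_t-\Delta)\Theta=\vartheta$. The profile $\sigma$ is a combination of boundedly many eigenfunctions, with bounded coefficients and eigenvalues $O(k^2)$. From this, the resolvent bounds for $A$ and interpolation,
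\[
\|\vartheta\|_\infty+\|Aw\|\le Ck,\qquad\|\Theta\|_\infty+\|w\|\le C/k,\qquad\|\nabla\Theta\|_\infty+\|\nabla w\|+\|w\|_\infty\le C .
\]
In particular $w\vartheta$ is bounded in $L^2$, and $w\to0$ in $L^4$. The product $w\vartheta$ is $\frac12\lambda^2k^6\FF_\sigma(\omega)$ plus a bounded term oscillating at frequency $2\omega$. By Lemma \ref{lem:flux}, $w\vartheta\rightharpoonup g^2\ev$ in $L^2((0,T)\times\DD)$.

Write
\[
u=\chi w+z,\qquad\theta=\chi\vartheta+\eta-\Psi,\qquad\Psi=\chi z\cdot\nabla\Theta+\chi'\Theta .
\]
The corrector $\Psi$ vanishes on the walls, and it cancels the large terms $\chi z\cdot\nabla\vartheta$ and $\chi'\vartheta$. Using $\dv z=0$, and summing over $i$, we find
\begin{align*}
\partial_tz+\nu Az+B(u,u)&=bK(\eta-\Psi)-\chi'w,\\
\partial_t\eta-\Delta\eta+u\cdot\nabla\eta&=ru_2+\chi''\Theta+\dv\mathcal J,\\
\mathcal J&=-\chi^2w\vartheta+u\Psi+\chi\Theta(\partial_tz-\Delta z)-2\chi\,\partial_i\Theta\,\partial_iz+\chi'\Theta z,
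\end{align*}
with $(z,\eta)(0)=U_0$.

\medskip\noindent\emph{Uniform bounds.} Fix $M>\sup_t\|u^*\|_4$. Let $T_k$ be the first time at which $\|z\|_4=M$, or $T$ if there is none. On $[0,T_k]$ the norms $\|u\|_4$ and $\|\Psi\|_4$ are bounded. We have
\[
\|B(u,u)\|\le C\big(\|\nabla z\|_4+\|z\|_\infty+\|\nabla z\|+1\big)\le\tfrac\nu4\|Az\|+C(1+\|\nabla z\|).
\]
Therefore $\|\partial_tz\|\le C(1+\|Az\|+\|\eta\|)$, and
\[
\|\mathcal J\|\le C(1+\|\nabla z\|)+Ck^{-1}(\|Az\|+\|\eta\|).
\]
Testing the two equations with $Az$ and $\eta$ gives
\[
\frac d{dt}\big(\|\nabla z\|^2+\|\eta\|^2\big)+\nu\|Az\|^2+\|\nabla\eta\|^2\le C\big(1+\|\nabla z\|^2+\|\eta\|^2\big)+Ck^{-2}\|Az\|^2 .
\]
For large $k$ the last term is absorbed. So on $[0,T_k]$, $z$ is bounded in $L^\infty_tH^1\cap L^2_tH^2\cap H^1_tL^2$, and $\eta$ is bounded in $L^2_tH^1\cap H^1_tH^{-1}$.

\medskip\noindent\emph{Passage to the limit.} Pass to a subsequence with $T_k\to T_*$. On compact subintervals of $[0,T_*)$ we may assume that $z$ converges strongly in $C_tL^4\cap L^2_tH^1$, and $\eta$ in $L^2_tL^2$. Since $\nabla\Theta\to0$ weak-$*$ in $L^\infty$, the terms $\Psi$, $u\Psi$ and $\partial_i\Theta\,\partial_iz$ tend weakly to zero. Hence $\mathcal J\rightharpoonup-\chi^2g^2\ev$. By uniqueness, the limit of $(z,\eta)$ is $(u^*,\theta^*)$.

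The functions $z$ are equicontinuous with values in $L^4$. So $\|z(T_k)\|_4\to\|u^*(T_*)\|_4<M$, and $T_k=T$ for large $k$. Near $T$ we have $\chi=0$, so there $(u,\theta)=(z,\eta)$ solves the unforced system. A subsequence converges in $H$ at almost every such time, and hence, by (F3), at time $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\noindent\emph{The set $\mathcal R$.} Let $g$ range over the elements of $\TT$ with rational coefficients, $j$ over $\mathbb N$, and $T$ over the positive rationals. For each $T$, let $\chi$ range over a sequence in $C_c^\infty(0,T)$ that tends to $1$ in $L^4$. Let $\mathcal R$ be the set of $\sigma\in\mathcal X$ that satisfy all of the following countably many conditions.
\begin{enumerate}[(a)]
\item Whenever $\|U_0\|_V\le j$ and $\nu,b,r\in[1/j,j]$, some control steers $U_0$ at time $T$ to a distance less than $1/j$ from $S_T^{g,\chi}U_0$.
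\item There are $k\ge j$ and $\varepsilon\in[1/\log k,1]$ such that, for all $\rho\in[1,2]$ and $\nu,b\in[1/j,j]$,
\[
\|\varepsilon^{-2}k^6\FF_\sigma(k^2\rho)-c(\rho)g^2\ev\|_{\mathcal Y}<1/j .
\]
\item $(K\sigma)_2$ does not vanish identically on a given horizontal strip with rational edges.
\end{enumerate}
Conditions (a) and (b) are open, by continuity in $\sigma$ and compactness of the sets of data and parameters. They are also dense. Indeed, $\TT$ is dense in $\mathcal X$, and for $f\in\TT$ and fixed small $\varepsilon$, the profile $f+\varepsilon g\cos kx$ satisfies them for large $k$ by Lemmas \ref{lem:flux} and \ref{lem:hom}. Condition (c) excludes a proper closed subspace. By Baire's theorem, $\mathcal R$ is a dense $G_\delta$.

Fix $\sigma\in\mathcal R$ and any $\nu,b,r>0$. Condition (c) gives (T3).

\medskip\noindent\emph{Verification of (T1).} By (a), $U\reach_TS_T^{g,\chi}U$ for all $U\in V$. The same holds for $U\in H$, since the unforced solution lies in $V$ at arbitrarily small times. Let $m\ge0$ be a bounded function on $\DD$. Let $g\to\sqrt m$ and $\chi\to1$ in $L^4$. By (F3), the solution at time $T$ with the heat source $-\partial_ym$ is reachable in the same sense. Every $\psi\in\TT$ has this form, with $m=C-\int_0^y\psi$ and $C$ large. Lemma \ref{lem:scale}(a) now gives $(0,\psi)\in\GG$.

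\medskip\noindent\emph{Verification of (T2).} Fix $U_0$, $g$ and a rational $t_0\in(0,1)$. Take $k=k_j$ and $\varepsilon=\varepsilon_j$ from (b), and put $\omega=k^2$. Let $h_0\ne0$ be a real, even Schwartz function whose Fourier transform is supported in $\{1\le|\xi|\le2\}$. Set $h(t)=\omega h_0(\omega(t-t_0))$.

Define real functions $\vartheta^h$ and $w^h$ on $\RR$ by their Fourier transforms in time, $\hat h(\xi)\vartheta_\xi$ and $\hat h(\xi)w_\xi$. They solve
\[
(\partial_t-\Delta)\vartheta^h=\sigma h,\qquad(\partial_t+\nu A)w^h=bK\vartheta^h .
\]
All their moments in time vanish. Integration by parts in $\xi$ gives, for every $n$,
\begin{equation}\label{eq:decay}
\|\vartheta^h(t)\|+\omega\|w^h(t)\|\le C_n(1+\omega|t-t_0|)^{-n}.
\end{equation}

Let $(v,\phi)$ be null, and let $\zeta\in C_c^\infty(0,1)$ equal $1$ near $t_0$. Start from $\int\zeta h\lr{\phi,\sigma}\,dt=0$. Integrate by parts using the equations for $\vartheta^h$ and $\phi$, and then treat the term $b\lr{v_2,\vartheta^h}=\lr{v,bK\vartheta^h}$ using those for $w^h$ and $v$. The terms with $\zeta'$ are negligible by \eqref{eq:decay}. Thus
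\begin{equation}\label{eq:dual}
\int\zeta\big(\lr{u\cdot\nabla\phi,\vartheta^h}+\lr{f_v,w^h}\big)\,dt=O(\omega^{-n}).
\end{equation}

Put $G=\nabla\phi(t_0)\in H^{7/4}$. By Lemma \ref{lem:reg}, $\nabla\phi\in C^\beta(L^\infty)\cap C^{1+\beta}(L^2)$. By the same lemma, $f_v-P(\vartheta^WG)$ is a constant plus $O(|t-t_0|^\beta)$ in $L^2$, and
\[
u\cdot\nabla\phi-w^W\cdot G=(u-w^W)\cdot G+u(t_0)\cdot(\nabla\phi-G)+(u-u(t_0))\cdot(\nabla\phi-G)
\]
is an affine function of $t$ plus $O(|t-t_0|^{1+\beta})$ in $L^2$. We insert these expansions in \eqref{eq:dual} and use the vanishing moments and \eqref{eq:decay}. We can also remove $\zeta$, because $\int(\|w^W\|+\|\vartheta^W\|)(1+t^2)^{-1}dt$ is almost surely finite. The result is
\begin{equation}\label{eq:small}
\lr{G,X_j}=O(\omega^{-2-\beta}),\qquad X_j:=\int_\RR\big(w^W\vartheta^h+\vartheta^Ww^h\big)\,dt .
\end{equation}
The implied constant depends on the noise path and on $(v,\phi)$, but not on $j$. The random variable $X_j$ does not depend on $(v,\phi)$.

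By the stochastic Fubini theorem and Plancherel's identity, $X_j=\int\Gamma_j\,dW$ is a $\mathcal Y$-valued Wiener integral with $\hat\Gamma_j=2\hat h\FF_\sigma$. Condition (b) and the It\^o isometry give
\[
\varepsilon^{-2}\omega^{5/2}X_j=\mathcal N_j\,g^2\ev+r_j,\qquad\E\|r_j\|_{\mathcal Y}^2\to0 .
\]
Here $\mathcal N_j$ is a centered real Gaussian variable with variance $\frac2\pi\int c(\rho)^2\hat h_0(\rho)^2\,d\rho$, which is positive and independent of $j$.

Choose a subsequence along which $r_j\to0$ almost surely. Along it, $\limsup|\mathcal N_j|>0$ almost surely, because for every $\delta>0$ the probability that $\limsup|\mathcal N_j|\ge\delta$ is at least that of $|\mathcal N_1|\ge\delta$. Since $\varepsilon^{-1}\le\log k$ and $\beta>\frac12$, \eqref{eq:small} gives $\mathcal N_j\lr{G,g^2\ev}\to0$.

So, outside a null set that does not depend on $(v,\phi)$, we have $\lr{\partial_y\phi(t_0),g^2}=0$ for all our countably many $g$ and $t_0$. The squares $g^2$ span a dense subspace of $L^1$. Hence $\partial_y\phi(t_0)=0$, and the boundary condition gives $\phi(t_0)=0$. By continuity $\phi\equiv0$. Proposition \ref{prop:crit} completes the proof. \qed

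\appendix

\section{Appendix: Proof of Lemma \ref{lem:reg}}

Let $\mathsf A$ be $\nu A$ or $-\Delta$, and let $X_s=D(\mathsf A^{s/2})$. Suppose that $w\in L^2(L^2)$ solves $\pm\partial_tw+\mathsf Aw=f$. We use the following forms of maximal regularity \cite{dS,Lu}, locally in time.
\begin{enumerate}[(R1)]
\item If $f\in L^p(X_s)$ with $1<p<\infty$, then $w\in W^{1,p}(X_s)\cap L^p(X_{s+2})$. In particular, $f\in L^2(X_0)$ gives $w\in C(X_1)$, and $f\in L^\infty(X_s)$ gives $w\in C^\gamma(X_{s+s'})$ whenever $2\gamma+s'<2$, $s'\ge0$.
\item If $f\in C^\gamma(X_s)$ with $0<\gamma<1$, then $w\in C^{1+\gamma}(X_s)\cap C^\gamma(X_{s+2})$.
\end{enumerate}
Since $\frac18+\frac78\gamma_0>\beta$, interpolation gives
\begin{equation}\label{eq:interp}
C^1(X_s)\cap C^{\gamma_0}(X_{s+2})\subset C^\beta(X_{s+7/4}).
\end{equation}

\medskip\noindent\emph{The forward system.} With $\eta=\theta-\vartheta^W$,
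\[
\partial_tu^\circ+\nu Au^\circ=bK\theta-B(u,u)-\nu\sum_jA\tilde\sigma_j\tilde W^j,\qquad\partial_t\eta-\Delta\eta=ru_2-\dv(u\theta).
\]
Testing the first equation with $Au^\circ$, as usual in two dimensions, gives $u\in L^\infty(H^1)\cap L^2(H^2)$. By Agmon's inequality $B(u,u)\in L^4(L^2)$. Then (R1) with $p=4$ gives $u\in C^\varepsilon(H^{5/4})$ for some $\varepsilon>0$. Hence $u\theta\in L^\infty(L^2)$ and $B(u,u)\in C^\varepsilon(L^2)$.

By (R1), $\eta\in C^\gamma(H^{s})$ whenever $2\gamma+s<1$. The same is true of $\vartheta^W$ by Kolmogorov's criterion, since $\E\|\vartheta^W(t)-\vartheta^W(t')\|^2_{X_s}\le C|t-t'|^{1-s}$. So $\theta\in C^{\gamma_0}(L^2)\cap C(L^4)$.

Now (R2) gives $u^\circ\in C^1(L^2)\cap C^\varepsilon(H^2)\subset C^{1/2}(H^1)$, and therefore $B(u,u)\in C^{\gamma_0}(L^2)$. A second application gives $u^\circ\in C^1(L^2)\cap C^{\gamma_0}(H^2)$. Then $u\theta\in C^{\gamma_0}(L^2)$, so $\eta\in C^1(H^{-1})\cap C^{\gamma_0}(H^1)$. By \eqref{eq:interp}, $u^\circ\in C^\beta(H^{7/4})$ and $\eta\in C^\beta(L^2)$.

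\medskip\noindent\emph{The adjoint system.} We have $f_\phi\in L^2(L^2)$, so $\phi\in C(H^1)$. Then $f_\phi\in L^\infty(L^2)$, so $\phi\in C^{\gamma_0}(H^1)\cap C(H^{3/2})$. Hence $\theta\nabla\phi\in L^\infty(L^2)$, and the same two steps give $v\in C^{\gamma_0}(H^1)$.

Now $f_\phi\in C^{\gamma_0}(L^2)$, so $\phi\in C^{\gamma_0}(H^2)$. As $u$ and $v$ vanish on the walls, it follows that $f_\phi\in C^{\gamma_0}(H^1_0)$. By (R2), $\phi\in C^1(H^1)\cap C^{\gamma_0}(H^3)$. Finally $f_v\in C^{\gamma_0}(L^2)$, so $v\in C^1(L^2)\cap C^{\gamma_0}(H^2)$. The $C^\beta$ bounds follow from \eqref{eq:interp}.

\medskip\noindent\emph{The case $N_1=0$.} Here $u=u^\circ\in C^\beta(H^{7/4})$. Thus
\[
(\partial_t+\nu A)(u-w^W)=bK\eta-B(u,u)\in C^\beta(L^2),\qquad f_\phi\in C^\beta(H^1_0).
\]
One more application of (R2) gives the last two assertions. \qed

\end{document}
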